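\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\pr}{\pi_{\mathcal N}}
\newcommand{\abs}[1]{\left\vert{#1}\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We consider minimizers of $\int\frac12|\nabla u|^2+\e^{-2}f(u)$ in dimension $n\geq 3$, with boundary values in a compact manifold $\N$ on which $f$ vanishes. For nondegenerate potentials they are known to converge to a harmonic map, locally uniformly up to the boundary, outside its singular set. We determine how flat $f$ can be for this to remain true. It suffices that $\dist(z,\N)^{2/n}\log f(z)\to0$ as $z$ approaches $\N$. No smoothness or monotonicity is required, and no growth condition. In particular all real-analytic potentials with zero set $\N$ are covered. The condition is optimal: for every $c>0$ there is a smooth potential $f\geq\exp(-c\dist(\cdot,\N)^{-2/n})$, vanishing exactly on a sphere, for which the limit is smooth and yet no sequence of minimizers converges locally uniformly.
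\end{abstract}

\title[The sharp condition for uniform convergence]{The sharp condition for uniform convergence of minimizers of singular perturbation functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{s:intro}

Let $\Omega\subset\R^n$, $n\geq3$, be a smooth bounded domain and $\N\subset\R^k$ a smooth compact submanifold without boundary. This article is concerned with the limit $\e\to0$ of minimizers $u_\e$ of
\begin{equation}\label{E}
E_\e(u)=\frac12\int_\Omega\abs{\nabla u}^2+\frac1{\e^2}\int_\Omega f(u)
\end{equation}
in the class
\begin{equation}\label{A}
\A=\{u\in H^1(\Omega;\R^k)\colon u=u_b\text{ on }\partial\Omega\},\qquad u_b\in C^2(\partial\Omega;\N),
\end{equation}
where $f\geq0$ vanishes on $\N$. We always suppose that $\A$ contains an $\N$-valued map, and set
\[
E_\star=\min\Big\{\frac12\int_\Omega\abs{\nabla u}^2\colon u\in\A,\ u\in\N\text{ a.e.}\Big\},\qquad d(z)=\dist(z,\N).
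\]
A map $u_\star$ achieving this minimum is a minimizing harmonic map. It is locally Lipschitz in $\overline\Omega\setminus\sing(u_\star)$, where $\sing(u_\star)$ is a compact subset of $\Omega$ of dimension at most $n-3$ \cite{SU82,SU83}.

Contreras, Lamy and Rodiac \cite{CLR} proved that $H^1$-convergence of $u_\e$ to such a map implies locally uniform convergence in $\overline\Omega\setminus\sing(u_\star)$. They assume that $f$ is smooth with $\{f=0\}=\N$, that $z\cdot\nabla f(z)\geq0$ for large $\abs z$, that minimizers solve the Euler--Lagrange system, and, crucially, that $\nabla^2f$ is positive definite on the normal spaces of $\N$. Since $H^1$-compactness asks almost nothing of $f$, one may wonder whether uniform convergence holds for every potential with zero set $\N$. We show that it does not, and we locate the threshold. Our assumptions are the following.

\begin{itemize}
\item[(h1)] $f\colon\R^k\to[0,\infty]$ is lower semicontinuous, vanishes on $\N$, and is bounded in a neighborhood of $\N$.
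\item[(h2)] $d(z)^{2/n}\log f(z)\to0$ as $d(z)\to0$, $z\notin\N$.
\end{itemize}

\begin{rem}
Under (h1) minimizers exist and satisfy $E_\e(u_\e)\leq E_\star$. Condition (h2) is only a lower bound: for every $c>0$ one has $f\geq\exp(-c\,d^{-2/n})$ close enough to $\N$. It holds as soon as
\begin{equation}\label{finite}
f\geq c\,d^{\,m}\quad\text{near }\N,\text{ for some }c,m>0.
\end{equation}
By the \L ojasiewicz inequality, \eqref{finite} is satisfied by every real-analytic $f\geq 0$ with zero set $\N$. The order of vanishing may depend on the point and on the direction, and $f$ may have local minima accumulating at $\N$. Away from $\N$ the potential may have other zeros, or take the value $+\infty$.
\end{rem}

\begin{thm}\label{thm:main}
Assume \emph{(h1)--(h2)}. Every sequence of minimizers $u_\e$, $\e\to0$, has a subsequence that converges strongly in $H^1$ to a minimizing harmonic map $u_\star$. Along any such subsequence,
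\[
u_\e\longrightarrow u_\star\quad\text{locally uniformly in }\overline\Omega\setminus\sing(u_\star).
\]
If \eqref{finite} holds, the convergence takes place in $C^{0,\alpha}_{\rm loc}(\overline\Omega\setminus\sing(u_\star))$ for some $\alpha>0$.
\end{thm}

The exponent $2/n$ cannot be increased, and the limit in (h2) cannot be replaced by a small bound, even for smooth potentials.

\begin{thm}\label{thm:sharp}
Let $n\geq3$, $c>0$, $\Omega=B_1\subset\R^n$ and $\N=\mathbb S^{2n+1}\subset\R^{2n+2}$. There are a smooth $u_b$ and a potential $f\in C^\infty(\R^{2n+2})$ with bounded gradient such that $\{f=0\}=\N$, $z\cdot\nabla f(z)\geq0$ for large $\abs z$,
\[
f(z)\geq\exp\big(-c\,d(z)^{-2/n}\big)\qquad\forall z\notin\N,
\]
and the following holds. The minimizing harmonic map $u_\star$ is unique and smooth in $\overline\Omega$, and any family of minimizers $u_\e$ converges to it in $H^1$. However, there is a ball $B'\Subset\Omega$ such that
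\[
\liminf_{\e\to0}\norm{u_\e-u_\star}_{L^\infty(B')}>0 .
\]
\end{thm}

The potential of Theorem~\ref{thm:sharp} satisfies every hypothesis of \cite{CLR} except nondegeneracy.

The question of uniform convergence goes back to \cite{BBH} for the planar Ginzburg--Landau energy, and to \cite{MZ,NZ} for the Landau--de Gennes model. After \cite{CLR}, Contreras and Lamy \cite{CL} treated anisotropic elastic energies and weak anchoring. They require $f\simeq d^2$ near $\N$, together with either a uniform $L^\infty$ bound on $u_\e$ or growth conditions in dimension three. Nondegeneracy is also assumed in the recent extensions to logarithmic energy bounds \cite{CFW} and to estimates across the defects \cite{FWW}. The closest work on degenerate potentials that we know is by Ignat, Nguyen, Slastikov and Zarnescu \cite{INSZ}. There $\N$ is a sphere and $f$ is a function of $1-\abs u^2$, convex near the well, and $C^{1,\beta}$ bounds are obtained for critical points converging in energy to a continuous map. In the plane, $\Gamma$-convergence for potentials that are only positive near a circular well was studied in \cite{Kurzke}.

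Theorem~\ref{thm:main} needs no structure of this kind and no $L^\infty$ bound. On the other hand it is restricted to the isotropic energy and to minimizers under Dirichlet conditions. Its optimality refers to conditions on the size of $f$, valid for all $\N$; particular potentials may be flatter and still enjoy uniform convergence.

In our setting there is no Bochner inequality, which is the main tool of \cite{CLR}. Nor can one compare $u_\e$ locally with $\N$-valued maps as in \cite{CL}, because a barrier of the potential may separate $u_\e$ from $\N$. We use global minimality instead. Let $\eta$ be, roughly, the distance from $\N$ at which $f$ reaches the value $\e$. The proof has three ingredients:
\begin{itemize}
\item a monotonicity formula, valid up to the boundary for any potential;
\item a lower bound for the Dirichlet energy of maps that leave $\N$ on a small set, which shows that $u_\e$ behaves like a minimizing harmonic map up to an energy error of order $\eta$;
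\item a small energy estimate, which then gives Lipschitz decay down to the radius $\eta^{1/n}$.
\end{itemize}
Below that radius the energy may stop decaying for about $\abs{\log\e}$ dyadic scales. Over these scales the map drifts by at most $\eta^{1/n}\abs{\log\e}^{1/2}$, and (h2) says that this quantity tends to zero. In the example of Theorem~\ref{thm:sharp} the drift really occurs: minimizers create a point defect of amplitude $\eta^{1/n}$, which slides along a thin tube in the target. This is reminiscent of White's harmonic maps with nonunique tangent maps \cite{White}.

Section~\ref{s:monot} contains the monotonicity formula, Section~\ref{s:lower} the lower bound, and Section~\ref{s:estim} the small energy estimate. Theorems~\ref{thm:main} and~\ref{thm:sharp} are proved in Sections~\ref{s:main} and~\ref{s:sharp}.

\section{Monotonicity formula}\label{s:monot}

We first fix some notation. Choose $\delta\in(0,1)$ and $M$ so that, in $\{d\leq4\delta\}$, the nearest point projection $\pr$ is smooth and $f\leq M$. In that set $\nabla\pr(z)$ differs by $O(d(z))$ from the orthogonal projection onto $T_{\pr(z)}\N$, so that
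\begin{equation}\label{Dpi}
\norm{\nabla\pr(z)}\leq1+Cd(z).
\end{equation}
Unless otherwise stated, constants $C$ depend only on $\Omega,\N,u_b,\delta,M$. We write $\Omega_r(x)=\Omega\cap B_r(x)$, and $r_\Omega\in(0,1)$ is a small radius depending only on $\Omega$. Maps in $\A$ are extended outside $\Omega$ by a fixed Lipschitz extension of $u_b$, and $\bar u(x,r)$ is the mean of $u$ on $B_r(x)$. With $q=n/(n+2)$, the Sobolev--Poincar\'e inequality gives, for $u\in\A$, $x\in\partial\Omega$ and $r\leq r_\Omega$,
\begin{equation}\label{bdrypoinc}
\fint_{B_r(x)}\abs{u-u_b(x)}^2\leq Cr^2\Big(r^{-n}\int_{\Omega_r(x)}\abs{\nabla u}^{2q}\Big)^{1/q}+Cr^2 .
\end{equation}
Indeed $\abs{u-u_b(x)}\leq Cr$ on $B_r(x)\setminus\Omega$, which is a fixed fraction of the ball.

We need to handle two different potentials. So let $W\colon\R^k\to[0,\infty]$ be any lower semicontinuous function vanishing on $\N$, and put
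\[
e(u)=\frac12\abs{\nabla u}^2+W(u),\qquad\theta(x,r)=r^{2-n}\int_{\Omega_r(x)}e(u).
\]
We call $u$ a \emph{$W$-minimizer} if it minimizes $\int_\Omega e$ in $\A$. In that case $\int_\Omega e(u)\leq E_\star$.

\begin{prop}\label{prop:monot}
Let $u$ be a $W$-minimizer.
\begin{itemize}
\item[(i)] If $B_r(x)\subset\Omega$, then $\theta(x,\cdot)$ is nondecreasing on $(0,r]$ and
\begin{equation}\label{radial}
\int_{B_r(x)}\frac{\abs{(y-x)\cdot\nabla u}^2}{\abs{y-x}^n}\,dy\leq2\theta(x,r).
\end{equation}
\item[(ii)] For all $x\in\overline\Omega$ and $0<s\leq r\leq r_\Omega$,
\begin{equation}\label{monot}
\theta(x,s)\leq C\big(\theta(x,r)+r^2\big).
\end{equation}
\end{itemize}
The constant does not depend on $W$. In particular $\theta\leq\Lambda$ for all centers and radii, with $\Lambda$ independent of $W$.
\end{prop}

\begin{proof}
We compare with cones, as in \cite{SU82}. Let $D\subset\Omega$ be a Lipschitz domain with outer normal $\nu$, star-shaped about $p$, such that $h(y)=(y-p)\cdot\nu(y)$ has a positive lower bound on $\partial D$. Suppose that the trace of $u$ is in $H^1(\partial D)$, and define $v(p+t(y-p))=u(y)$ for $y\in\partial D$, $0<t\leq1$. In these coordinates the volume element is $t^{n-1}h\,dt\,d\mathcal H^{n-1}$, and $\abs{\nabla v}\leq\abs{y-p}\abs{\nabla_Tu}/(th)$, where $\nabla_T$ is the tangential gradient. Since $h\leq\abs{y-p}$, minimality yields
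\begin{equation}\label{cone}
\int_De(u)\leq\frac1{n-2}\int_{\partial D}\frac{\abs{y-p}^2}{h(y)}\Big(\frac12\abs{\nabla_Tu}^2+W(u)\Big).
\end{equation}
For $D=B_s(x)\subset\Omega$ and $p=x$ this reads $\partial_s\theta(x,s)\geq\frac12s^{2-n}\int_{\partial B_s(x)}\abs{\partial_\nu u}^2$ for a.e.\ $s$, which proves (i).

Next let $x\in\partial\Omega$ and $s\leq r\leq r_\Omega$. We move the vertex inside, taking
\[
D=\Omega_s(x),\qquad p=x-\alpha s\,\nu(x),\qquad\alpha=\tfrac14\sqrt{s/r}\geq s/(4r_\Omega).
\]
On $\partial\Omega\cap B_s(x)$ we have $h\geq\alpha s(1-Cs)-Cs^2\geq\alpha s/2$ if $r_\Omega$ is small, and on $\partial B_s(x)$ we have $h\geq(1-\alpha)s$. Hence $D$ is star-shaped about $p$. On $\partial\Omega$ it holds $W(u)=0$ and $\abs{\nabla_Tu}\leq C$. So \eqref{cone} shows that $I(s)=\int_{\Omega_s(x)}e(u)$ satisfies
\[
I(s)\leq\frac{(1+C\alpha)s}{n-2}I'(s)+\frac{Cs^n}\alpha\qquad\text{for a.e. }s.
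\]
It follows that $\partial_s\theta\geq-C(sr)^{-1/2}\theta-C(sr)^{1/2}$, and Gronwall's lemma gives \eqref{monot} at boundary points.

Finally let $x\in\Omega$, let $x'$ be a nearest boundary point, and set $t=\max(s,\abs{x-x'})$. If $t\geq r/8$, then \eqref{monot} is trivial or follows from (i). Otherwise
\[
\theta(x,s)\leq\theta(x,t)\leq C\theta(x',2t)\leq C\big(\theta(x',r/2)+r^2\big)\leq C\big(\theta(x,r)+r^2\big).\qedhere
\]
\end{proof}

\section{Lower bound for the Dirichlet energy}\label{s:lower}

The next result bounds the energy that a map can save by leaving $\N$ on a small set. It does not involve $f$.

\begin{prop}\label{prop:lower}
There exist $\gamma\in(0,1)$ and $C>0$ such that
\[
E_\star\leq\frac12\int_\Omega\abs{\nabla v}^2+C\abs{\{x\in\Omega\colon v(x)\notin\N\}}^\gamma\qquad\forall v\in\A .
\]
\end{prop}

We deduce it from higher integrability for an auxiliary penalized problem. For constrained minimizers, higher integrability goes back to \cite{HKL}. The starting point is a Caccioppoli inequality based on Luckhaus' construction \cite{Luckhaus}, see also \cite[Chapter~2]{Simon}. Versions of that construction for nondegenerate potentials appear in \cite{Canevari,CL}.

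\begin{lem}\label{lem:cacc}
Let $u$ be a $W$-minimizer, $\lambda\in(0,1)$ and $2r\leq r_\Omega$. Let $a\in\R^k$ and $K\geq0$ satisfy one of the following:
\begin{itemize}
\item[(a)] $W\leq K$ in $\R^k$;
\item[(b)] $d(a)\leq\delta$, and $W\leq K$ in $\{d\leq4\delta\}$;
\item[(c)] $a\in\N$, $K=0$, and $W$ is constant in $\R^k\setminus\N$.
\end{itemize}
If $B_{2r}(x)\subset\Omega$, then
\[
\theta(x,r)\leq\lambda\,\theta(x,2r)+C_\lambda\Big(r^{-n}\int_{\Omega_{2r}(x)}\abs{u-a}^2+Kr^2\Big).
\]
If $x\in\partial\Omega$ and $a=u_b(x)$, the same holds with $C_\lambda r^2$ added to the right-hand side. The constant $C_\lambda$ does not depend on $W$.
\end{lem}

\begin{proof}
Let $\iota=0$ in the interior case and $\iota=1$ in the boundary case, and set $A=r^{-n}\int_{\Omega_{2r}(x)}\abs{u-a}^2+\iota r^2$. Since $\theta\leq\Lambda$, we may assume that $A$ is smaller than any given constant depending on $\lambda$.

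For $\rho\in(r,2r)$ the set $r^{-1}\Omega_\rho(x)$ is bi-Lipschitz equivalent to $B_1$, with uniform constants. In the boundary case this follows from the star-shapedness shown above, with $\alpha=1/4$. We choose $\rho$ by Fubini's theorem and transport the trace of $u$ to $S=\partial B_1$. Writing $\tilde e(v)=\frac12\abs{\nabla v}^2+r^2W(v)$, with tangential gradients on lower dimensional sets, we obtain $v\in H^1(S;\R^k)$ such that
\[
\mathcal E:=\int_S\tilde e(v)\leq C\big(\theta(x,2r)+\iota r^2\big)\leq C,\qquad\int_S\abs{v-a}^2\leq CA .
\]
By minimality it suffices to find, for $\mu$ a small multiple of $\lambda$, an extension $\varphi$ of $v$ to $B_1$ with
\begin{equation}\label{ext}
\int_{B_1}\tilde e(\varphi)\leq C\big(\mu\mathcal E+\mu^{-1}A+Kr^2\big).
\end{equation}
We set $\varphi=a$ in $B_{1-\mu}$, noting that $W(a)\leq K$ in all cases, and identify the remaining shell with $S\times[0,\mu]$. In case (a), linear interpolation between $v$ and $a$ gives \eqref{ext}.

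In cases (b) and (c), divide $S$ into cells uniformly bi-Lipschitz to cubes of side $\mu$, and let $S_j$ be the $j$-skeleton. Averaging over rotations, we may assume that the restrictions of $v$ to the cells are in $H^1$, have compatible traces, and satisfy
\[
\int_{S_j}\tilde e(v)\leq C\mu^{j+1-n}\mathcal E,\qquad\int_{S_j}\abs{v-a}^2\leq C\mu^{j+1-n}A .
\]
On each edge, $\sup\abs{v-a}^2\leq C_\mu(A+\sqrt{A\mathcal E})\leq\delta^2$ because $A$ is small. For $y\in S_1$ and $t\in[0,1]$ we define
\[
\varphi(y,\mu t)=\pr\big((1-t)v(y)+ta\big)+(1-t)\big(v(y)-\pr(v(y))\big)+t\big(a-\pr(a)\big).
\]
This map joins $v$ to $a$ and satisfies $\abs{\nabla\varphi}\leq C(\abs{\nabla v}+\mu^{-1}\abs{v-a})$ and $d(\varphi)\leq2\delta$. In case (c) it lies in $\N$ whenever $v(y)$ does. So in both cases $W(\varphi)\leq W(v)+K$. We then extend $\varphi$ $0$-homogeneously to the products of the $j$-cells with $[0,\mu]$, successively for $j=2,\dots,n-1$. These products have dimension at least three. Therefore $\mathcal E_j=\int_{S_j\times[0,\mu]}\tilde e(\varphi)$ satisfies
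\[
\mathcal E_1\leq C\mu^{3-n}\big(\mathcal E+\mu^{-2}A+Kr^2\big),\qquad\mathcal E_j\leq C\mu\Big(\mathcal E_{j-1}+\mu^{j+1-n}(\mathcal E+Kr^2)\Big),
\]
and \eqref{ext} follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
For $t>0$ let $W=t\mathbf 1_{\R^k\setminus\N}$. Let $v_t$ be a $W$-minimizer, $m(t)$ its energy, and $e$ its energy density, extended by zero outside $\Omega$.

\textbf{Step 1.} \textit{There is $p>1$ such that $\int e^p\leq C$, uniformly in $t$.}

Let $B_{2r}(x)\subset\Omega$ and $\bar v=\bar v_t(x,2r)$. If $v_t\notin\N$ on at least half of this ball, then $t\leq C(\fint_{B_{2r}(x)}e^q)^{1/q}$, and we use case (a) of Lemma~\ref{lem:cacc} with $a=\bar v$ and $K=t$. Otherwise $d(\bar v)^2\leq2\fint_{B_{2r}(x)}\abs{v_t-\bar v}^2$, and we use case (c) with $a$ a point of $\N$ nearest to $\bar v$. For $x\in\partial\Omega$ we use case (c) and \eqref{bdrypoinc}. In all cases the Sobolev--Poincar\'e inequality gives
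\begin{equation}\label{revholder}
\fint_{B_r(x)}e\leq C\lambda\fint_{B_{2r}(x)}e+C_\lambda\Big(\fint_{B_{2r}(x)}e^q\Big)^{1/q}+C_\lambda .
\end{equation}
If $B_{2r}(x)$ contains a point $x'\in\partial\Omega$, then $B_r(x)\subset B_{3r}(x')$ and $B_{6r}(x')\subset B_{8r}(x)$. So \eqref{revholder} holds for every $x\in\R^n$ and $r\leq r_\Omega/6$, with $B_{8r}(x)$ on the right. Covering $B_r(x)$ by balls of radius $r/8$, we recover $B_{2r}(x)$ on the right.

We now apply Gehring's lemma in the form of \cite[Chapter~V, Proposition~1.1]{Giaquinta}. It states that if \eqref{revholder} holds on all small balls, with $q<1$ and $C\lambda$ below a constant depending on $n$ and $q$, then $(\fint_{B_r}e^p)^{1/p}\leq C'(1+\fint_{B_{2r}}e)$ on small balls, where $p>1$ and $C'$ depend only on $n,q,C_\lambda$. Since $\int e\leq E_\star$, the claim follows.

\textbf{Step 2.} \textit{Conclusion.}

Step~1 gives $t^p\abs{\{v_t\notin\N\}}\leq C$. Using $v_t$ as a competitor for the parameter $2t$ we find $m(2t)\leq m(t)+Ct^{1-p}$. Moreover $m(t)\to E_\star$ as $t\to\infty$, because $m(t)\leq E_\star$ and weak limits of $v_t$ are $\N$-valued. Summing over dyadic values we obtain, for all $t>0$ and $v\in\A$,
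\[
E_\star\leq m(t)+Ct^{1-p}\leq\frac12\int_\Omega\abs{\nabla v}^2+t\abs{\{v\notin\N\}}+Ct^{1-p}.
\]
Optimizing in $t$ proves the proposition with $\gamma=1-1/p$.
\end{proof}

\section{Small energy estimate}\label{s:estim}

From now on $W=\e^{-2}f$ with $f$ satisfying (h1), $u=u_\e$ is a minimizer, and $L=\abs{\log\e}$. We always take $\e$ small. Let $\sigma\in(0,\gamma/(16n)]$ be a constant, to be fixed in the proof of Proposition~\ref{prop:small}. We say that $\eta$ is \emph{admissible} for $\e$ if
\begin{equation}\label{adm}
\e^\sigma\leq\eta\leq\delta\qquad\text{and}\qquad f\geq\e\ \text{ in }\{\eta/2\leq d\leq\eta\}.
\end{equation}

\begin{prop}\label{prop:small}
There exist $\sigma,\theta_*,\e_0,C>0$ with the following property. Let $\e<\e_0$, let $\eta$ be admissible, and let $x\in\overline\Omega$ and $r_0\leq r_\Omega$ satisfy
\[
\Theta_0:=\theta(x,r_0)+r_0^2\leq\theta_* .
\]
Then
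\[
\theta(x,r)\leq C\,\frac{\Theta_0}{r_0^2}\,\big(r^2+\eta^{2/n}\big)\qquad\forall r\in(0,r_0].
\]
\end{prop}

The proof rests on three lemmas, whose constants do not depend on $\sigma$. The first one replaces $u$ by a map that is almost $\N$-valued and almost minimizing.

\begin{lem}\label{lem:collapse}
If $\eta$ is admissible, then $\abs{\{d(u)>\eta\}}\leq C\e^{1/4}$. Moreover there is $w\in\A$ such that $\abs{\nabla w}\leq C\abs{\nabla u}$,
\begin{equation}\label{w1}
\abs{\{w\notin\N\}}\leq C\e^{1/4},\qquad\frac12\int_\Omega\abs{\nabla w}^2\leq E_\star+C\eta,
\end{equation}
and, for every measurable $D\subset\Omega$,
\begin{equation}\label{w2}
\int_De(u)\leq\frac12\int_D\abs{\nabla w}^2+C\eta .
\end{equation}
\end{lem}

\begin{proof}
The first claim is the usual Modica--Mortola argument. By \eqref{adm} the set $Z=\{\eta/2<d(u)<\eta\}$ has measure at most $E_\star\e$. The Sobolev inequality in $W^{1,1}_0(\Omega)$, applied to $\min((d(u)-\eta/2)_+,\eta/2)$, gives
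\[
\eta\abs{\{d(u)>\eta\}}^{\frac{n-1}n}\leq C\int_Z\abs{\nabla u}\leq C\e^{1/2}.
\]
The claim follows since $\eta\geq\e^{1/4}$.

Define $\Pi(z)=\pr(z)$ if $d(z)\leq\eta$, $\Pi(z)=z$ if $d(z)\geq2\delta$, and in between
\[
\Pi(z)=z-\psi(d(z))\,\omega,\qquad\omega=\frac{z-\pr(z)}{d(z)},\qquad\psi(t)=\eta\,\frac{2\delta-t}{2\delta-\eta}.
\]
This map is continuous. In the intermediate region, up to an error $O(\psi)=O(\eta)$, its differential is symmetric with eigenvalue $1$ on the tangent space, $1-\psi'\in[1,1+\eta/\delta]$ in the direction $\omega$, and $1-\psi/d\in[0,1]$ in the other normal directions. Together with \eqref{Dpi}, this shows that $\Pi$ is $(1+C\eta)$-Lipschitz. So $w=\Pi(u)$ satisfies \eqref{w1}, and the function
\[
(1+C\eta)^2e(u)-\frac12\abs{\nabla w}^2
\]
is nonnegative. By Proposition~\ref{prop:lower}, $\frac12\int_\Omega\abs{\nabla w}^2\geq E_\star-C\e^{\gamma/4}\geq E_\star-C\eta$. Hence this nonnegative function has integral at most $C\eta$, which gives \eqref{w2}.
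\end{proof}

The \emph{harmonic replacement} of a map $v$ in an open set $D$ is the harmonic map $H\colon D\to\R^k$, in the linear sense, with $H-v\in H^1_0(D)$. It satisfies $\int_D\abs{\nabla v}^2=\int_D\abs{\nabla H}^2+\int_D\abs{\nabla(v-H)}^2$.

\begin{lem}\label{lem:harm}
There is $\theta_1\in(0,1)$ with the following property. Let $x\in\overline\Omega$, $2r\leq r_\Omega$ and $\Theta:=\theta(x,2r)+r^2\leq\theta_1$. Let $w$ be as in Lemma~\ref{lem:collapse}, and $H$ its harmonic replacement in $D=\Omega_r(x)$. Then
\[
\norm{\nabla(w-H)}_{L^2(D)}\leq C\big(\Theta^{1/4}+L^{-1}\big)\norm{\nabla w}_{L^2(D)}+C\sqrt\eta .
\]
\end{lem}

\begin{proof}
Let $\rho(y)=\dist(y,\partial D)$ and $\tau=\e^{1/(16n)}$. By \eqref{monot},
\begin{equation}\label{morrey}
\int_{D\cap B_s(y)}\abs{\nabla w}^2\leq C\Theta s^{n-2}\qquad\forall y\in D,\ s>0.
\end{equation}

\textbf{Step 1.} \textit{It holds $d(H)\leq C\sqrt\Theta$ in $\{\rho\geq\tau^2\}$.}

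This is a form of the fact that harmonic extensions of maps with small mean oscillation stay near the target \cite{BN}. Fix $y$ with $\rho=\rho(y)\geq\tau^2$, and let $B=B_{\rho/2}(y)$. Let $G\in H^1_0(D)$ solve $-\Delta G=\mathbf 1_B/\abs B$. By the mean value property,
\[
H(y)-\fint_Bw=\int_D\nabla G\cdot\nabla(H-w)=-\int_D\nabla G\cdot\nabla w .
\]
We have $0\leq G\leq C\rho^{2-n}$, hence $\int_D\abs{\nabla G}^2\leq C\rho^{2-n}$.

To get decay of $G$ we use an exterior ball, as in \cite{GW}. There is a ball $B_r(p)$, disjoint from $D$, that touches $\partial D$ at a point nearest to $y$. The Green function of its complement is
\[
c_n\Big(\abs{\xi-\xi'}^{2-n}-\big(\abs{\xi-\xi'}^2+P\big)^{\frac{2-n}2}\Big)\leq\frac{CP}{\abs{\xi-\xi'}^n},\qquad P=\frac{(\abs{\xi-p}^2-r^2)(\abs{\xi'-p}^2-r^2)}{r^2}.
\]
For $\xi'\in B$ and $\xi\in D\setminus B_\rho(y)$ we have $P\leq C\rho\abs{\xi-y}$. By the maximum principle, $G(\xi)\leq C\rho\abs{\xi-y}^{1-n}$ for such $\xi$. Caccioppoli's inequality then bounds the integral of $\abs{\nabla G}^2$ over $D\cap B_{2s}(y)\setminus B_s(y)$ by $C\rho^2s^{-n}$, for $s\geq2\rho$. Summing over dyadic annuli and using \eqref{morrey},
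\[
\Big|H(y)-\fint_Bw\Big|\leq C\sqrt\Theta\sum_{i\geq0}2^{-i}\leq C\sqrt\Theta .
\]
Finally $\abs B\geq\e^{1/8}/C$, so by \eqref{w1} the map $w$ is $\N$-valued on at least half of $B$. Poincar\'e's inequality and \eqref{morrey} give $d(\fint_Bw)\leq C\sqrt\Theta$. This proves the claim, and we fix $\theta_1$ so that $d(H)\leq\delta$ in $\{\rho\geq\tau^2\}$.

\textbf{Step 2.} \textit{Comparison.}

Let $\chi=0$ where $\rho\leq\tau^2$, $\chi=1$ where $\rho\geq\tau$, and $\chi=\log(\rho/\tau^2)/\log(1/\tau)$ in between. Then $\abs{\nabla\chi}\leq C/(L\rho)$. Define $v\in\A$ by
\[
v=H+\chi\,(\pr(H)-H)\ \text{ in }D,\qquad v=w\ \text{ in }\Omega\setminus D .
\]
We have $\abs{\{v\notin\N\}}\leq C\e^{1/4}+\abs{\{\rho<\tau\}}\leq C\tau$, and $\tau^\gamma\leq\eta$. So Proposition~\ref{prop:lower} and \eqref{w1} imply
\begin{equation}\label{almostmin}
\int_D\abs{\nabla w}^2\leq\int_D\abs{\nabla v}^2+C\eta .
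\end{equation}
Write $N=\norm{\nabla w}_{L^2(D)}$ and $\beta=\norm{\nabla(w-H)}_{L^2(D)}$, so that $\beta\leq N\leq C$. By \eqref{Dpi} and Step~1,
\[
\abs{\nabla v}\leq(1+C\sqrt\Theta)\abs{\nabla H}+\abs{\nabla\chi}\,d(H).
\]
Where $w\in\N$ we have $d(H)\leq\abs{w-H}$. Since $\rho$ is the minimum of the distances to $\partial\Omega$ and to $\partial B_r(x)$, Hardy's inequalities in $\Omega$ and in $B_r(x)$ give $\norm{(w-H)/\rho}_{L^2(D)}\leq C\beta$. Where $w\notin\N$ we use $\abs{\nabla\chi}\,d(H)\leq C\tau^{-2}$ and \eqref{w1}. Altogether,
\[
\norm{\abs{\nabla\chi}\,d(H)}_{L^2(D)}\leq C\beta/L+C\tau^{-2}\e^{1/8}\leq C\beta/L+C\eta .
\]
Inserting this in \eqref{almostmin} we find
\[
\beta^2=N^2-\norm{\nabla H}^2_{L^2(D)}\leq C\big(\sqrt\Theta N^2+N\beta/L+\eta\big),
\]
and Young's inequality finishes the proof.
\end{proof}

The third lemma is a standard Campanato-type summation.

\begin{lem}\label{lem:sum}
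Let $v\in\A$, $x\in\overline\Omega$, $r_0\leq r_\Omega$ and $r_j=2^{-j}r_0$. Let $H_j$ be the harmonic replacement of $v$ in $D_j=\Omega_{r_j}(x)$, and
\[
a_j=r_j^{-n/2}\norm{\nabla v}_{L^2(D_j)},\qquad b_j=r_j^{-n/2}\norm{\nabla(v-H_j)}_{L^2(D_j)}.
\]
Then $a_{j+1}\leq C\big(1+a_0+\sum_{i=1}^jb_i\big)$ for all $j\geq0$.
\end{lem}

\begin{proof}
A harmonic function $\phi$ in $D_i$ that vanishes on $\partial\Omega\cap B_{r_i}(x)$ satisfies $\sup_{D_{i+1}}\abs{\nabla\phi}\leq Cr_i^{-n/2}\norm{\nabla\phi}_{L^2(D_i)}$. We apply this to $H_0-U$, where $U$ is the harmonic extension of $u_b$ to $\Omega$, which is Lipschitz, and to each $H_i-H_{i-1}$. Since $b_0\leq a_0$, we get
\[
\sup_{D_{j+1}}\abs{\nabla H_j}\leq C\Big(1+a_0+\sum_{i=1}^jb_i\Big).
\]
It remains to note that $a_{j+1}\leq C\sup_{D_{j+1}}\abs{\nabla H_j}+Cb_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
By \eqref{monot} we may assume $r_0\geq\eta^{1/n}$. We use the notation of Lemma~\ref{lem:sum} with $v=w$. Let $J$ be the largest index with $r_J\geq\eta^{1/n}$. Then $J\leq\sigma L$ by \eqref{adm}, and \eqref{w2} gives
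\begin{equation}\label{thetaa}
\theta(x,r_i)\leq Cr_i^2(a_i^2+1)\qquad\text{for }i\leq J.
\end{equation}
Set $A=C_2\sqrt{\Theta_0}/r_0$, with $C_2$ to be chosen, at least large enough that $1+a_0\leq A$. We show by induction that $a_j\leq A$ for $j\leq J$.

Suppose that $a_i\leq A$ for all $i\leq j$, where $j<J$. For $1\leq i\leq j$, \eqref{thetaa} gives $\theta(x,2r_i)+r_i^2\leq CA^2r_i^2\leq CC_2^2\theta_*$. If the last number is at most $\theta_1$, Lemma~\ref{lem:harm} yields
\[
b_i\leq C\big((Ar_i)^{1/2}+L^{-1}\big)A+C(\eta r_i^{-n})^{1/2}.
\]
Since $\sum_{i\leq J}(\eta r_i^{-n})^{1/2}\leq C$, Lemma~\ref{lem:sum} implies
\[
a_{j+1}\leq C_1\frac{\sqrt{\Theta_0}}{r_0}+C_1\big(C_2^{1/2}\theta_*^{1/4}+\sigma\big)A,
\]
with $C_1$ independent of $C_2$, $\theta_*$ and $\sigma$. We fix $C_2\geq2C_1$, then $\sigma\leq1/(4C_1)$, and finally $\theta_*$ small. This gives $a_{j+1}\leq A$.

By \eqref{thetaa} we conclude that $\theta(x,r)\leq CA^2r^2$ for $r_J\leq r\leq r_0$. For $r\leq r_J<2\eta^{1/n}$ the estimate follows from \eqref{monot}.
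\end{proof}

At scales smaller than $\e$ the energy decays again. The following lemma uses no information on $f$ away from $\N$, which is why no growth condition is needed.

\begin{lem}\label{lem:tiny}
Let $\Phi(x,r)=\theta(x,r)+r/\e$. There is $\Phi_0>0$ such that the following holds. If $x$ is a Lebesgue point of $u$, $B_r(x)\subset\Omega$, $r\leq r_\Omega$, $d(\bar u(x,r))\leq\delta/4$ and $\Phi(x,r)\leq\Phi_0$, then
\[
\abs{u(x)-\bar u(x,r)}\leq C\sqrt{\Phi(x,r)} .
\]
\end{lem}

\begin{proof}
We claim that there are $\kappa\in(0,1/4)$ and $\Phi_1>0$ such that, for such balls,
\begin{equation}\label{decay}
d(\bar u(x,r))\leq\delta/2\ \text{ and }\ \Phi(x,r)\leq\Phi_1\quad\Longrightarrow\quad\Phi(x,\kappa r)\leq\tfrac12\Phi(x,r).
\end{equation}
Fix $\kappa$ and suppose that \eqref{decay} fails along a sequence with $\Phi_j=\Phi(x_j,r_j)\to0$. Rescale the balls to $B_1$, and call $u_j$ the rescaled maps and $z_j$ their means. The rescaled potentials are at most $M\Phi_j^2$ in $\{d\leq4\delta\}$. Along a subsequence, $v_j=(u_j-z_j)/\sqrt{\Phi_j}$ converges weakly in $H^1(B_1)$ and strongly in $L^2$ to some $v$ with $\int\abs{\nabla v}^2\leq2$.

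Let $\varphi\in C^\infty_c(B_1;\R^k)$, and let $\zeta\in C_c^\infty(\{\abs z<\delta\})$ with $\zeta(0)=1$. Compare $u_j$ with $u_j+\sqrt{\Phi_j}\,\zeta(u_j-z_j)\varphi$. Where these two maps differ, both lie in $\{d\leq4\delta\}$. Hence
\[
\int_{B_1}\abs{\nabla v_j}^2\leq\int_{B_1}\abs{\nabla v_j+\zeta(u_j-z_j)\nabla\varphi}^2+o(1).
\]
In the limit, $0\leq2\int\nabla v\cdot\nabla\varphi+\int\abs{\nabla\varphi}^2$ for all $\varphi$, so $v$ is harmonic. In particular its mean square oscillation on $B_{2\kappa}$ is at most $C\kappa^2$. We apply case (b) of Lemma~\ref{lem:cacc} at the radius $\kappa r_j$, with $\lambda=1/8$ and $a$ the mean of $u_j$ on $B_{2\kappa}$. Using also Proposition~\ref{prop:monot}(i), we get
\[
\Phi(x_j,\kappa r_j)\leq\big(\tfrac18+C\kappa^2+\kappa+o(1)\big)\Phi_j ,
\]
with $C$ independent of $\kappa$. For small $\kappa$ this is a contradiction, and \eqref{decay} is proved.

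As long as \eqref{decay} can be iterated, Poincar\'e's inequality gives
\[
\abs{\bar u(x,\kappa^{i+1}r)-\bar u(x,\kappa^ir)}\leq C2^{-i/2}\sqrt{\Phi(x,r)} .
\]
If $\Phi_0$ is small, all these means therefore stay in $\{d\leq\delta/2\}$ and the iteration never stops. Summing over $i$ proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:main}

\textbf{Step 1.} \textit{Choice of $\eta$, and compactness.}

Fix $c>0$ and let $\eta=(c/L)^{n/2}$. By (h2), we have $\log f\geq-o(L)$ in $\{\eta/2\leq d\leq\eta\}$ as $\e\to0$. So $\eta$ is admissible for small $\e$. Since $c$ is arbitrary, we can choose admissible $\eta=\eta_\e$ such that
\begin{equation}\label{ell}
\ell:=\eta^{1/n}\qquad\text{satisfies}\qquad\ell\sqrt L\to0 .
\end{equation}
Under \eqref{finite} we take instead $\eta=\e^{\sigma'}$ with $\sigma'=\min(\sigma,1/(2m))$, which is admissible and also satisfies \eqref{ell}.

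The family $(u_\e)$ is bounded in $H^1$, and by Lemma~\ref{lem:collapse} any weak limit $u_\star$ is $\N$-valued. Thus
\[
E_\star\leq\frac12\int_\Omega\abs{\nabla u_\star}^2\leq\liminf\frac12\int_\Omega\abs{\nabla u_\e}^2\leq\limsup E_\e(u_\e)\leq E_\star .
\]
Hence $u_\star$ is minimizing, the convergence is strong, and $\e^{-2}\int f(u_\e)\to0$.

Let $X\subset\overline\Omega\setminus\sing(u_\star)$ be compact, and let $V$ be a compact neighborhood of $X$ in $\overline\Omega\setminus\sing(u_\star)$. Since $u_\star$ is Lipschitz near $V$, there is $r_0$ such that $\theta(x,r_0)+r_0^2\leq\theta_*$ for all $x\in V$ and all small $\e$ in our sequence. From now on constants may depend on $V$ and $u_\star$, and we write $u=u_\e$. Proposition~\ref{prop:small} and Poincar\'e's inequality give
\begin{equation}\label{key}
\theta(x,r)+\fint_{B_r(x)}\abs{u-\bar u(x,r)}^2\leq C(r^2+\ell^2)\qquad\forall x\in V,\ r\leq r_0 .
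\end{equation}

\textbf{Step 2.} \textit{For a.e.\ $x\in V$ it holds $\abs{u(x)-\bar u(x,\ell)}+d(u(x))\leq C\ell\sqrt L$.}

Let $x\in V\cap\Omega$ be a Lebesgue point. By Lemma~\ref{lem:collapse}, $d(u)\leq\eta$ on at least half of $\Omega_\ell(x)$, so \eqref{key} gives $d(\bar u(x,\ell))\leq C\ell$. Set
\[
\rho=\min(\ell,\dist(x,\partial\Omega)),\qquad\rho_1=\min(\rho,\e^2).
\]
If $\rho<\ell$, let $x'$ be a nearest boundary point. For $s\in\{\rho,\ell\}$ we have $B_s(x)\subset B_{2s}(x')\subset B_{3s}(x)$, so \eqref{bdrypoinc} and \eqref{key} give $\abs{\bar u(x,s)-u_b(x')}\leq C\ell$. In all cases, therefore,
\[
\abs{\bar u(x,\ell)-\bar u(x,\rho)}\leq C\ell .
\]
For $s<\rho$ we have $s\,\partial_s\bar u(x,s)=\fint_{B_s(x)}(y-x)\cdot\nabla u\,dy$. By Fubini's theorem and \eqref{radial},
\[
\int_0^\rho s\abs{\partial_s\bar u(x,s)}^2ds\leq C\theta(x,\rho)\leq C\ell^2 .
\]
The Cauchy--Schwarz inequality then yields
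\[
\abs{\bar u(x,\rho)-\bar u(x,\rho_1)}\leq C\ell\sqrt{\log(\rho/\rho_1)}\leq C\ell\sqrt L .
\]
By \eqref{ell} it follows that $d(\bar u(x,\rho_1))\leq\delta/4$ for small $\e$. Also $\Phi(x,\rho_1)\leq C\ell^2+\e\leq C\ell^2$. Lemma~\ref{lem:tiny} gives $\abs{u(x)-\bar u(x,\rho_1)}\leq C\ell$, and the claim follows.

\textbf{Step 3.} \textit{Uniform convergence.}

By \eqref{key}, summing over dyadic radii, $\abs{\bar u(x,r)-\bar u(x,\ell)}\leq Cr$ for $\ell\leq r\leq r_0$. We combine this with Step~2 and with \eqref{key} at the radius $2\max(\abs{x-y},\ell)$, and obtain
\begin{equation}\label{osc}
\abs{u(x)-u(y)}\leq C\big(\abs{x-y}+\ell\sqrt L\big)\qquad\text{for a.e. }x,y\in V\text{ with }\abs{x-y}\leq r_0/2 .
\end{equation}
Averaging over $y\in\Omega_r(x)$, for small fixed $r$ and a.e.\ $x$ near $X$ we get
\[
\abs{u_\e(x)-u_\star(x)}\leq C\big(r+\ell\sqrt L\big)+Cr^{-n/2}\norm{u_\e-u_\star}_{L^2(\Omega)} .
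\]
Letting $\e\to0$ and then $r\to0$ shows that $u_\e\to u_\star$ in $L^\infty$ near $X$.

\textbf{Step 4.} \textit{Continuity and H\"older bounds.}

Let $x\in\overline\Omega$ be close to $X$. By Step~2 and \eqref{osc}, $u$ maps $\Omega_{\e^2}(x)$ into a closed ball of radius $\delta$ centered on $\N$. By the maximum principle, so do its harmonic replacements in the sets $\Omega_s(x)$, $s\leq\e^2$. We apply Lemma~\ref{lem:sum} to $v=u$ with initial radius $\e^2$. Minimality and $f\leq M$ give $b_j\leq C/\e$, while $a_0\leq C\e^{-2}$. Hence $a_j\leq C(j+1)\e^{-2}$, and
\[
s^{2-n}\int_{\Omega_s(x)}\abs{\nabla u}^2\leq Cs\,\e^{-2}\qquad\text{for }s\leq\e^2 .
\]
By Morrey's lemma $u$ is continuous near $X$, so the convergence of Step~3 is uniform on $X$. Moreover, for $x,y\in X$ with $\abs{x-y}\leq\e^4$,
\[
\abs{u(x)-u(y)}\leq C\e^{-1}\abs{x-y}^{1/2}\leq C\abs{x-y}^{1/4}.
\]
Under \eqref{finite} we have $\ell\sqrt L\leq C\e^{\sigma'/(2n)}$. So for $\abs{x-y}\geq\e^4$, \eqref{osc} gives $\abs{u(x)-u(y)}\leq C\abs{x-y}^{\sigma'/(8n)}$. Thus $(u_\e)$ is bounded in $C^{0,\sigma'/(8n)}(X)$, and it converges in $C^{0,\alpha}(X)$ for every smaller $\alpha$.\qed

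\section{Proof of Theorem~\ref{thm:sharp}}\label{s:sharp}

The idea is the following. A map saves energy of order $\eta$ by moving a distance $\eta$ inside the sphere. We divide the inside of the sphere into sheets separated by barriers, and remove from the sheets a tube of width comparable to $\eta^{1/n}$. Avoiding the tube costs less than is saved, but it forces a point defect. A convex function on the target then shows that this defect drifts.

\textbf{Step 1.} \textit{The boundary data.}

We identify $\R^{2n+2}$ with $\mathbb C^{n+1}$, set $Q(z)=1-\abs z^2$, and define
\[
u_\star(x)=\frac1{\sqrt{n+1}}\big(e^{ix_1},\dots,e^{ix_n},e^{ix_1}\big),\qquad u_b=u_\star|_{\partial B_1}.
\]
Then $\abs{u_\star}=1$ and $-\Delta u_\star=u_\star$. For $v\in\A$ and $\phi=v-u_\star$ we have $2u_\star\cdot\phi=-Q(v)-\abs\phi^2$. Therefore
\begin{equation}\label{identity}
\frac12\int_{B_1}\abs{\nabla v}^2=\frac12\int_{B_1}\abs{\nabla u_\star}^2+\frac12\int_{B_1}\big(\abs{\nabla\phi}^2-\abs\phi^2\big)-\frac12\int_{B_1}Q(v).
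\end{equation}
The first Dirichlet eigenvalue of $B_1$ is larger than $1$. So $u_\star$ is the unique minimizing harmonic map, and the first term on the right is $E_\star$.

\textbf{Step 2.} \textit{The potential.}

The open set $O=\{\re z_j>0\text{ for all }j\}$ contains $u_\star(\overline B_1)$. On $O$ we define
\[
T(z)=(\arg z_1,\dots,\arg z_n),\qquad Y(z)=\frac{Q(z)}{\abs{z_1}^2},\qquad\Psi(z)=\frac12\abs z^2-\log\re z_{n+1}.
\]
Note that $T(u_\star(x))=x$. Let $\zeta\in C^\infty_c(O;[0,1])$ equal $1$ on an open neighborhood $U$ of $u_\star(\overline B_1)$. Let $\kappa,b\in(0,1/10)$ be constants, depending only on $n$, to be fixed in Step~3. Take smooth functions $\chi,\chi_0$ with values in $[0,1]$ such that $\chi=1$ on $[0,1/2]$, $\chi=0$ on $[1,\infty)$, $\chi_0=1$ on $[0,1-2b]$ and $\chi_0=0$ on $[1-b,\infty)$. Put
\[
g(T,Y)=e^{-Y^{-1/n}}\Big[\chi_0(\abs T)\sin^2(\pi\log_2Y)+\chi\Big(\frac{\abs T}{\kappa Y^{1/n}}\Big)\Big]\quad\text{for }Y>0,
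\]
and $g=0$ for $Y\leq0$. The two terms are the barriers and the tube. The function $g$ is smooth, because the derivatives of the bracket grow only polynomially in $1/Y$. Our potential is
\[
f(z)=f_0(Q(z))+\zeta(z)\abs{z_1}^2g(T(z),Y(z)),\qquad f_0(t)=\exp\big(-c\abs t^{-2/n}\big),\quad f_0(0)=0.
\]
Since $\abs Q\geq d$, it has all the properties listed in the theorem. In particular minimizers are smooth solutions of $\Delta u=\e^{-2}\nabla f(u)$.

The vector field $\nabla\Psi$ acts on $(z_1,\dots,z_n)$ as the dilation field, and $\nabla\Psi\cdot\nabla Q=2Q$. So it annihilates $T$ and $Y$, and in $U$ we have
\[
\nabla\Psi\cdot\nabla f=\frac{4c}n\abs Q^{-2/n}f_0(Q)+2\abs{z_1}^2g(T,Y).
\]
This is at least $2f$ when $\abs Q$ is small. Since $\nabla^2\Psi\geq I$, any minimizer $u$ satisfies
\begin{equation}\label{subharm}
\Delta[\Psi(u)]\geq2e(u)\qquad\text{wherever $u\in U$ and $\abs{Q(u)}$ is small.}
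\end{equation}

\textbf{Step 3.} \textit{Minimizers move inside the sphere.}

Let $\eta=(c/L)^{n/2}$, so that $f_0(\eta)=\e$ and $f_0(3^{-n/2}\eta)=\e^3$. Let $Y_*$ be the largest integer power of $2$ not exceeding $3^{-n/2}\eta$, and let $\lambda=\kappa Y_*^{1/n}$. We use the competitor
\[
v(x)=\Big(1+\frac{y(x)}{n+1}\Big)^{-1/2}u_\star(P(x)),
\]
where
\[
y(x)=Y_*\min\Big(1,\frac{1-\abs x}b\Big),\qquad P(x)=\max(\abs x,\lambda)\frac x{\abs x}.
\]
It belongs to $\A$ and satisfies $T(v)=P$, $Y(v)=y$ and $y/(n+2)\leq Q(v)\leq y$. The tube term of $g$ vanishes along $v$ because $\abs P\geq\lambda$. The barrier term vanishes because $y=Y_*$ wherever $\abs P<1-b$. Hence $f(v)\leq\e^3$. Moreover $\int_{B_\lambda}\abs{\nabla P}^2=C\lambda^n$, since $n\geq3$. So \eqref{identity} gives, with $C=C(n)$,
\[
E_\e(v)\leq E_\star+C\kappa^nY_*+Cb^{-2}Y_*^2-\frac{\abs{B_{1/2}}}{2(n+2)}Y_*+C\e .
\]
We fix $\kappa$ small. Then $E_\e(v)\leq E_\star-c_1\eta$ for small $\e$, with $c_1=c_1(n)>0$.

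Let $u=u_\e$ be any minimizer. By \eqref{identity}, $\int Q(u)\geq2c_1\eta$. On the other hand $Q\leq1$ and $\abs{\{Q(u)>\eta\}}\leq E_\star\e$. Thus $\int Q(u)\leq C\eta$, and \eqref{identity} shows that $u_\e\to u_\star$ in $H^1$. Now fix $b$ and $c_2>0$ so small that $B'=B_{1-3b}$ satisfies $\abs{B_1\setminus B'}+c_2\abs{B_1}\leq c_1/2$. Splitting the integral of $Q(u)$, we find for small $\e$
\begin{equation}\label{high}
\abs{\{x\in B'\colon Q(u)\geq c_2\eta\}}\geq c_1 .
\end{equation}

\textbf{Step 4.} \textit{A point defect.}

Suppose, for a contradiction, that $u_\e\to u_\star$ uniformly in $B'$ along some sequence. Then for small $\e$ we have $u\in U$ and $\abs{T(u)}\leq1-2b$ in $B'$, and \eqref{subharm} holds there. From here on constants may depend on $c$. Let $Y_0$ be the integer power of $2$ with $2Y_0\leq c_2\eta<4Y_0$, and consider
\begin{align*}
Z_1&=\{x\in B'\colon2^{1/4}Y_0<Y(u)<2^{3/4}Y_0\},\\
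Z_2&=\{x\in B'\colon Y(u)\geq Y_0,\ \abs{T(u)}\leq\tfrac\kappa2Y_0^{1/n}\}.
\end{align*}
On both sets $f(u)\geq C^{-1}\exp(-Y_0^{-1/n})\geq\exp(-C\sqrt L)\geq\e$. Hence $\abs{Z_1\cup Z_2}\leq E_\star\e$.

Let $\psi$ be the continuous piecewise affine function of $Y(u)$ that equals $1$ for $Y(u)\leq2^{1/4}Y_0$, equals $0$ for $Y(u)\geq2^{3/4}Y_0$, and is affine in between. Since $Y\geq Q$ where $Q\geq0$, \eqref{high} shows that $\psi$ vanishes on a subset of $B'$ of measure at least $c_1$. By Poincar\'e's inequality,
\[
\abs{\{x\in B'\colon Y(u)\leq Y_0\}}\leq\int_{B'}\psi\leq\frac C\eta\int_{Z_1}\abs{\nabla u}\leq\frac{C\sqrt\e}\eta\leq\e^{1/3}.
\]
Combined with the bound on $Z_2$, this gives
\begin{equation}\label{avoid}
\abs{\{x\in B'\colon\abs{T(u)}\leq\tfrac\kappa2Y_0^{1/n}\}}\leq2\e^{1/3}.
\end{equation}
Let $s=\e^{1/(4n)}$. The continuous map $x\mapsto\fint_{B_s(x)}T(u)$ converges to the identity uniformly on $\overline B_{1/4}$. By Brouwer's theorem it vanishes at some $x_\e\in\overline B_{1/4}$. By \eqref{avoid}, $\abs{T(u)}>\frac\kappa2Y_0^{1/n}$ on at least half of $B_s(x_\e)$. Poincar\'e's inequality therefore yields
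\begin{equation}\label{defect}
\theta(x_\e,s)\geq C^{-1}\eta^{2/n}\geq\frac1{CL}.
\end{equation}

\textbf{Step 5.} \textit{The defect drifts.}

By Proposition~\ref{prop:monot}(i), the bound \eqref{defect} persists for all radii $r\in[s,\sqrt s]$. For these radii, \eqref{subharm} gives
\[
\frac d{dr}\fint_{\partial B_r(x_\e)}\Psi(u)=\frac1{\abs{\mathbb S^{n-1}}r^{n-1}}\int_{B_r(x_\e)}\Delta[\Psi(u)]\geq\frac{2\theta(x_\e,r)}{\abs{\mathbb S^{n-1}}\,r}\geq\frac1{CLr}.
\]
We integrate from $s$ to $\sqrt s$, noting that $\log(\sqrt s/s)=L/(8n)$. The oscillation of $\Psi(u_\e)$ on $\overline B_{\sqrt s}(x_\e)$ is thus bounded below by a positive constant independent of $\e$. But $\sqrt s\to0$, and $\Psi(u_\e)$ converges uniformly in $B'$ to the smooth function $\Psi(u_\star)$. This contradiction proves the theorem.\qed

\begin{thebibliography}{99}

\bibitem{BBH} F.~Bethuel, H.~Brezis and F.~H\'elein, \emph{Asymptotics for the minimization of a Ginzburg--Landau functional}, Calc. Var. Partial Differential Equations 1 (1993), 123--148.

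\bibitem{BN} H.~Brezis and L.~Nirenberg, \emph{Degree theory and BMO. II. Compact manifolds with boundaries}, Selecta Math. 2 (1996), 309--368.

\bibitem{Canevari} G.~Canevari, \emph{Line defects in the small elastic constant limit of a three-dimensional Landau--de Gennes model}, Arch. Ration. Mech. Anal. 223 (2017), 591--676.

\bibitem{CFW} G.~Canevari, H.~Fu and W.~Wang, \emph{Asymptotics of minimizers for Ginzburg--Landau-type functionals in high dimensions}, arXiv:2605.04442.

\bibitem{CL} A.~Contreras and X.~Lamy, \emph{Singular perturbation of manifold-valued maps with anisotropic energy}, Anal. PDE 15 (2022); arXiv:1809.05170.

\bibitem{CLR} A.~Contreras, X.~Lamy and R.~Rodiac, \emph{On the convergence of minimizers of singular perturbation functionals}, Indiana Univ. Math. J. 67 (2018); arXiv:1607.07282.

\bibitem{FWW} H.~Fu, H.~Wang and W.~Wang, \emph{Improved convergence of Landau--de Gennes minimizers in the vanishing elasticity limit}, arXiv:2507.14955.

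\bibitem{Giaquinta} M.~Giaquinta, \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}, Ann. of Math. Studies 105, Princeton University Press, 1983.

\bibitem{GW} M.~Gr\"uter and K.-O.~Widman, \emph{The Green function for uniformly elliptic equations}, Manuscripta Math. 37 (1982), 303--342.

\bibitem{HKL} R.~Hardt, D.~Kinderlehrer and F.-H.~Lin, \emph{Stable defects of minimizers of constrained variational principles}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 5 (1988), 297--322.

\bibitem{INSZ} R.~Ignat, L.~Nguyen, V.~Slastikov and A.~Zarnescu, \emph{The Ginzburg--Landau system with general potential: maximum principle and gradient estimates}, arXiv:2606.04615.

\bibitem{Kurzke} M.~Kurzke, \emph{Compactness results for Ginzburg--Landau type functionals with general potentials}, Electron. J. Differential Equations 2010, No.~28, 1--9.

\bibitem{Luckhaus} S.~Luckhaus, \emph{Partial H\"older continuity for minima of certain energies among maps into a Riemannian manifold}, Indiana Univ. Math. J. 37 (1988), 349--367.

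\bibitem{MZ} A.~Majumdar and A.~Zarnescu, \emph{Landau--de Gennes theory of nematic liquid crystals: the Oseen--Frank limit and beyond}, Arch. Ration. Mech. Anal. 196 (2010), 227--280.

\bibitem{NZ} L.~Nguyen and A.~Zarnescu, \emph{Refined approximation for minimizers of a Landau--de Gennes energy functional}, Calc. Var. Partial Differential Equations 47 (2013), 383--432.

\bibitem{SU82} R.~Schoen and K.~Uhlenbeck, \emph{A regularity theory for harmonic maps}, J. Differential Geom. 17 (1982), 307--335.

\bibitem{SU83} R.~Schoen and K.~Uhlenbeck, \emph{Boundary regularity and the Dirichlet problem for harmonic maps}, J. Differential Geom. 18 (1983), 253--268.

\bibitem{Simon} L.~Simon, \emph{Theorems on regularity and singularity of energy minimizing maps}, Lectures in Mathematics ETH Z\"urich, Birkh\"auser, 1996.

\bibitem{White} B.~White, \emph{Nonunique tangent maps at isolated singularities of harmonic maps}, Bull. Amer. Math. Soc. 26 (1992), 125--129.

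\end{thebibliography}

\end{document}
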